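\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EO}{\operatorname{\#EO}}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aff}{\mathscr{A}}
\newcommand{\Prod}{\mathscr{P}}
\newcommand{\ars}{\textsc{ars}}

\title{\bf Counting Twice: A Short Proof of the Dichotomy for\\ Weighted Eulerian Orientations with ARS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cai, Fu and Shao that every weighted Eulerian orientation problem with arrow reversal symmetry (\ars) is either polynomial-time computable or \#P-hard, with the same explicit criterion. One double counting identity on half-weight strings replaces unique prime factorization, the induction on arity with its three base cases, and M\"obius inversion. A direct interpolation replaces the dichotomy for the six-vertex model. The only result we import is the dichotomy for Boolean \#CSP.

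\medskip\noindent
\emph{Keywords:} Eulerian orientation, Holant problem, \#CSP, Double counting, Interpolation.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a string of $n$ zeros and $n$ ones, each bit differs from $n$ of the other bits and agrees with only $n-1$ of them. So under any probability distribution on such strings, some two positions disagree more than half of the time. This kind of averaging is familiar from coding theory, where it gives the Plotkin bound~\cite{Plotkin}. What does it say about the complexity of a counting problem whose local constraints live on half-weight strings?

We show that it carries most of the classification of weighted Eulerian orientation problems (\#EO problems) with arrow reversal symmetry. In such a problem each vertex of a graph has a constraint function, which reads one bit from every incident edge: $0$ if the edge points in and $1$ if it points out. The function vanishes unless the two bits occur equally often. The task is to sum, over all orientations, the product of the values at the vertices. \emph{Arrow reversal symmetry} (\ars) asks that complementing the input of a constraint function conjugate its value.

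The unweighted problem is \#P-complete by a theorem of Mihail and Winkler~\cite{MW}. On 4-regular graphs the weighted problem is the six-vertex model of statistical physics~\cite{Baxter}, whose complexity was determined by Cai, Fu and Xia~\cite{CFX}. For arbitrary arities, Cai, Fu and Shao proved the following.

\begin{theorem}[\cite{CFS}]\label{thm:intro}
A {\rm\#EO} problem whose constraint functions satisfy \ars\ is tractable if they are all affine or all of product type, and is {\rm\#P}-hard otherwise.
\end{theorem}

This theorem is an ingredient of the real Holant dichotomy of Shao and Cai~\cite{SC}. It is also used by Meng, Wang and Xia in their classification of \#EO problems without \ars~\cite{MWX}, which Guan, Shao and Shi completed with a polynomial-time algorithm~\cite{GSS}. Much broader Holant classifications, with much longer proofs, have since appeared~\cite{GST,LMW,Zhou}. We know of no earlier proof of Theorem~\ref{thm:intro} that is simpler than the original one.

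The original proof has two stages. The first produces either hardness or the disequality function $\neq_4$ of arity four. It uses the six-vertex dichotomy and a decomposition lemma of Lin and Wang~\cite{LW} to reduce to irreducible functions with an orthogonality property. It then deals with these by unique prime factorization, an induction for arity at least $10$, and separate arguments for arities $4$, $6$ and $8$. The second stage uses $\neq_4$ to simulate counting constraint satisfaction problems (\#CSP). It rests on a description of half-weight affine spaces, proved by M\"obius inversion, and on a global analysis of the instance.

We keep these two stages and shorten both. The averaging argument above finds a useful pair of variables in a function of any arity. From this pair, one gadget and three applications of one interpolation lemma lead to $\neq_4$ (Section~\ref{sec:neq4}). The same averaging argument describes the half-weight affine spaces in a few lines, and a single ring gadget carries out both simulations of \#CSP (Section~\ref{sec:csp}). Neither the six-vertex dichotomy nor the Lin--Wang lemma is needed. We use only the Boolean \#CSP dichotomy of Cai, Lu and Xia~\cite{CLX}, on which the original proof also relies.

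Several ideas are borrowed. The two-stage plan, the mating gadget, the passage from $f$ to $|f|^2$, and the statement of Lemma~\ref{lem:pairs} come from~\cite{CFS}. In quantum language the orthogonality property of~\cite{CFS} is 2-uniformity (see~\cite{GST}), and Otto, Mansuroglu, Schuch, G\"uhne and Sahlmann showed that a $U(1)$-invariant state cannot be 2-uniform~\cite[Section IV]{Otto}. Our Lemma~\ref{lem:count} is an elementary relative of that fact which also records the sign of the correlation. Interpolation goes back to Valiant~\cite{Valiant}, and its use to apply a multiplicative function to eigenvalues is known; see~\cite[Section 2.2]{Zhou} for a general form. What we contribute is the use of Lemma~\ref{lem:count} in both stages, the route to $\neq_4$ in Lemma~\ref{lem:four}, and the local form of the simulation in Section~\ref{sec:csp}.

\section{Preliminaries}\label{sec:prelim}

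\subsection{Definitions and notations}

A \emph{signature} of arity $k\geqslant1$ is a function $f:\{0,1\}^k\to\mathbb{C}$. Its \emph{support} $\mathscr{S}(f)$ is the set of inputs where it is nonzero. We write $\bar x$ for the bitwise complement of a string $x$, and $\mathscr{H}_{2n}$ for the set of strings of length $2n$ and Hamming weight $n$. A signature of arity $2n$ is an \emph{EO signature} if $\mathscr{S}(f)\subseteq\mathscr{H}_{2n}$. It satisfies \ars\ if $f(\bar x)=\overline{f(x)}$ for all $x$. The signature $\neq_2$ is the indicator of $x_1\neq x_2$, and $\neq_4$ is the indicator of $x_1=x_2\neq x_3=x_4$.

\begin{definition}[\#EO problems]
Let $\F$ be a set of {\rm EO} signatures. An instance $\Omega$ of $\EO(\F)$ is a graph, with loops and parallel edges allowed, in which each vertex $v$ has a signature $f_v\in\F$ whose variables correspond bijectively to the edge ends at $v$. The output is
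\[
Z(\Omega)=\sum_{\sigma}\prod_v f_v(\sigma|_v),
\]
where $\sigma$ ranges over the assignments of bits to edge ends that give opposite bits to the two ends of every edge, and $\sigma|_v$ lists the bits at $v$.
\end{definition}

These assignments are the orientations of the graph, and only Eulerian ones contribute.

An instance of $\CSP(\G)$ consists of Boolean variables and a list of constraints, each applying a signature in $\G$ to a tuple of variables, possibly with repetitions. The output is the sum over all assignments of the product of the constraints.

We write $\leqslant_T$ for polynomial-time Turing reducibility. As is customary, signature values are taken to be algebraic so that Turing machines can handle them. Our reductions need only field operations and equality tests, starting from finitely many fixed constants, so they apply equally in a model with arbitrary complex values.

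\subsection{Gadget construction}

We say that $g$ can be \emph{adjoined} to $\F$ if $\EO(\F\cup\{g\})\leqslant_T\EO(\F)$. When several signatures are adjoined in turn, each step starts from the set already enlarged.

A \emph{gadget} over $\F$ is an instance in which some variables are left dangling. Summing over its edges gives a signature in the dangling variables. This signature can be adjoined, by substituting the gadget for each of its occurrences. In particular we may permute the variables of a signature. We may also multiply a signature by a nonzero constant, since this changes $Z(\Omega)$ by a known power of the constant.

For a signature $g$ of arity four, let $T(g)$ be the $4\times4$ matrix with entries $T(g)_{u,v}=g(u,\bar v)$, where $u,v\in\{00,01,10,11\}$. Join the last two variables of $g$, in order, to the first two variables of $h$. We call the resulting gadget a \emph{chain}. Its value at $(u,w)$ is $\sum_v g(u,\bar v)h(v,w)$, so its matrix is $T(g)T(h)$.

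Let $[p,q,r]$ denote the EO signature of arity four that satisfies \ars\ and takes the values $p,q,r$ on $0011$, $0110$, $0101$ respectively. Then $(\neq_4)=[1,0,0]$ and
\begin{equation}\label{eq:T}
T([p,q,r])=\begin{bmatrix} p&0&0&0\\ 0&q&r&0\\ 0&\bar r&\bar q&0\\ 0&0&0&\bar p\end{bmatrix}.
\end{equation}
The three strings all begin with $0$ and are distinguished by the position of the other $0$. Hence \emph{permuting $x_2,x_3,x_4$ permutes $p,q,r$ in any way we wish}.

\subsection{Tractable signatures and \#P-hardness results}

\begin{definition}
The class $\Aff$ of \emph{affine} signatures consists of the functions $\lambda\,\chi_S(x)\,\mathfrak{i}^{Q(x)}$. Here $\lambda\in\mathbb{C}$, $\mathfrak{i}=\sqrt{-1}$, $\chi_S$ is the indicator of an affine subspace $S$ over $\mathbb{Z}_2$, and $Q$ is a multilinear polynomial over $\mathbb{Z}_4$ of degree at most two whose cross terms have even coefficients.

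The class $\Prod$ of \emph{product-type} signatures consists of the products of unary functions, binary equalities and binary disequalities, on possibly overlapping variables.
\end{definition}

We count the empty set as an affine subspace. Every signature in $\Aff\cup\Prod$ then has affine support; for $\Prod$ this holds because an intersection of affine subspaces is affine. Both classes contain $\neq_2$ and the zero signatures. Every binary EO signature is a unary function times $\neq_2$, so it lies in $\Prod$.

\begin{theorem}[Cai, Lu and Xia~{\cite[Theorem 3.1]{CLX}}]\label{thm:csp}
Let $\G$ be a set of signatures. If $\G\subseteq\Aff$ or $\G\subseteq\Prod$, then $\CSP(\G)$ is computable in polynomial time. Otherwise it is {\rm\#P}-hard.
\end{theorem}

\section{Main Result and Proof Outline}\label{sec:main}

The formal statement of Theorem~\ref{thm:intro} is as follows.

\begin{theorem}\label{thm:main}
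Let $\F$ be a set of {\rm EO} signatures satisfying \ars. If $\F\subseteq\Aff$ or $\F\subseteq\Prod$, then $\EO(\F)$ is computable in polynomial time. Otherwise it is {\rm\#P}-hard.
\end{theorem}

Both stages of the hardness proof start from the following lemma.

\begin{lemma}[Double counting]\label{lem:count}
Let $n\geqslant1$, and let $\mu$ be a nonnegative function on $\mathscr{H}_{2n}$ that is not identically zero. Then for some $j\in\{2,\ldots,2n\}$,
\[
\sum_{x:\,x_1\neq x_j}\mu(x)\;>\;\sum_{x:\,x_1=x_j}\mu(x).
\]
\end{lemma}

\begin{proof}
In each $x\in\mathscr{H}_{2n}$, exactly $n$ of the bits $x_2,\ldots,x_{2n}$ differ from $x_1$, and $n-1$ equal it. So the left side minus the right side, summed over all $j$, is $\sum_x\mu(x)>0$.
\end{proof}

We use it as follows.
\begin{enumerate}
\item Suppose $f\in\F$ is not in $\Prod$. With squared absolute values as weights, the lemma selects two variables of $f$, and these give a signature $[a,b,c]$ with $a<b$ (Lemma~\ref{lem:mate}). From it we obtain $\neq_4$ (Lemma~\ref{lem:four}).
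\item With $\neq_4$ we can simulate every \#CSP constraint of the form $f(x)g(\bar x)$ (Lemma~\ref{lem:ring}). Taking $g=f$ gives hardness if some support is not affine. If all supports are affine, the lemma with uniform weights splits the variables of each $f$ into opposite pairs (Lemma~\ref{lem:pairs}). Taking for $g$ the product of $\neq_2$ over these pairs gives $f$ itself as a \#CSP constraint.
\end{enumerate}

\section{Realizing $\neq_4$ by Mating and Interpolation}\label{sec:neq4}

We first go from an arbitrary arity to arity four in one step.

\begin{lemma}[Mating]\label{lem:mate}
Let $f\notin\Prod$ be an {\rm EO} signature satisfying \ars. Then some gadget over $\{f\}$ has a signature $[a,b,c]$, with $a,b\in\mathbb{R}$ and $c\in\mathbb{C}$, such that
\begin{equation}\label{eq:good}
0\leqslant a<b\qquad\text{and}\qquad (a,|c|)\neq(0,b).
\end{equation}
\end{lemma}

\begin{proof}
Write $f=h\otimes g$, where $h$ is a product of binary EO signatures on disjoint pairs of variables and $g$ is a function of the remaining variables. The empty product $h=1$ is allowed. Choose the number of binary factors as large as possible. Since $f\notin\Prod$, both $h$ and $g$ are nonzero and $g$ has positive arity. As $f$ and $h$ are supported on half-weight strings, so is $g$.

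Apply Lemma~\ref{lem:count} to $\mu=|g|^2$, and rename the two variables it selects $x_1,x_2$. For $u\in\{0,1\}^2$, let $f^u$ and $g^u$ be the vectors obtained by setting $x_1x_2=u$. We have $f^u=h\otimes g^u$, so $\|f^u\|=\|h\|\,\|g^u\|$, and therefore
\[
\|f^{01}\|^2+\|f^{10}\|^2>\|f^{00}\|^2+\|f^{11}\|^2 .
\]
By \ars\ we may put $a=\|f^{00}\|^2=\|f^{11}\|^2$ and $b=\|f^{01}\|^2=\|f^{10}\|^2$. Then $0\leqslant a<b$.

Take two copies of $f$, and join each variable other than $x_1,x_2$ to its counterpart in the other copy. This gadget has signature $m(u,w)=\sum_z f(u,z)f(w,\bar z)$. By \ars,
\[
T(m)_{u,v}=\sum_z f(u,z)f(\bar v,\bar z)=\sum_z f(u,z)\overline{f(v,z)}=\langle f^u,f^v\rangle .
\]
If $u$ and $v$ have different weights, then $f^u$ and $f^v$ have disjoint supports and this entry is zero. Comparing with~\eqref{eq:T}, we get $m=[a,b,c]$ with $c=\langle f^{01},f^{10}\rangle$.

Suppose $a=0$ and $|c|=b$. Then $f^{00}=f^{11}=0$, and the equality case of Cauchy--Schwarz gives $f^{10}=\tau f^{01}$ for some $\tau\in\mathbb{C}$. Since $h$ is nonzero, the same relations hold for $g$. So $g=e\otimes g^{01}$, where $e(x_1,x_2)$ is the binary EO signature with $e(01)=1$ and $e(10)=\tau$. This contradicts the choice of $h$.
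\end{proof}

For real $q$ and $r$, formula~\eqref{eq:T} gives
\[
T([p,q,r])=\sum_{k=1}^4\lambda_kE_k,\qquad (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(p,\ \bar p,\ q+r,\ q-r).
\]
Here $E_1,\ldots,E_4$ are the orthogonal projections onto the mutually orthogonal vectors $e_{00}$, $e_{11}$, $e_{01}+e_{10}$ and $e_{01}-e_{10}$. We call the $\lambda_k$ the \emph{eigenvalues} of $[p,q,r]$. The next lemma lets us change them.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $g=[p,q,r]\in\F$ with $q,r\in\mathbb{R}$. Let $\varphi$ be one of the following functions:
\begin{enumerate}
\item[\rm(i)] $\varphi(z)=1/|z|$ for $z\neq0$, and $\varphi(0)=0$;
\item[\rm(ii)] $\varphi(z)=|z|$;
\item[\rm(iii)] $\varphi(z)=1$ for $|z|=1$ and $\varphi(z)=0$ for $|z|<1$, provided that all $|\lambda_k|\leqslant1$.
\end{enumerate}
Then the signature $g_\varphi$ with matrix $\sum_k\varphi(\lambda_k)E_k$ can be adjoined to $\F$. Explicitly,
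\[
g_\varphi=\Big[\varphi(p),\ \frac{\varphi(q+r)+\varphi(q-r)}2,\ \frac{\varphi(q+r)-\varphi(q-r)}2\Big].
\]
\end{lemma}

\begin{proof}
In each case $\varphi(0)=0$, and $\varphi(zw)=\varphi(z)\varphi(w)$ on the domain of $\varphi$, which is closed under multiplication.

Let $\Omega$ be an instance with $\ell\geqslant1$ vertices labeled $g_\varphi$. The value $Z(\Omega)$ is linear in the signature at each vertex. So there are numbers $C_\kappa$, for $\kappa\in\{1,2,3,4\}^\ell$, such that placing the signature with matrix $\sum_k t_kE_k$ at these $\ell$ vertices gives the value $\sum_\kappa C_\kappa t_{\kappa_1}\cdots t_{\kappa_\ell}$, for all $t_1,\ldots,t_4$.

Let $W$ be the set of nonzero values of the products $\lambda_{\kappa_1}\cdots\lambda_{\kappa_\ell}$. Such a product depends only on how often each index occurs, so $|W|\leqslant(\ell+1)^3$ and $W$ can be listed in polynomial time. For $w\in W$, let $D_w$ be the sum of the $C_\kappa$ for which the product equals $w$. A chain of $s\geqslant1$ copies of $g$ has matrix $\sum_k\lambda_k^sE_k$. Placing it at the $\ell$ vertices gives an instance $\Omega_s$ of $\EO(\F)$. By the two properties of $\varphi$,
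\[
Z(\Omega_s)=\sum_{w\in W}D_w\,w^s\qquad\text{and}\qquad Z(\Omega)=\sum_{w\in W}D_w\,\varphi(w).
\]
The equations for $s=1,\ldots,|W|$ form a nonsingular Vandermonde system. We solve it for the $D_w$, and compute each $\varphi(w)$ as a product of the constants $\varphi(\lambda_k)$. This gives $Z(\Omega)$.
\end{proof}

The plan is now to obtain two signatures that differ only in the sign of one entry. Chaining them cancels that entry, and after that the largest eigenvalue isolates $\neq_4$.

\begin{lemma}\label{lem:four}
If $\F$ contains a signature $[a,b,c]$ satisfying~\eqref{eq:good}, then $\neq_4$ can be adjoined to $\F$.
\end{lemma}

\begin{proof}
We permute the three entries and rescale freely.

\emph{Step 1.} The signature $[c,b,a]$ has eigenvalues $c,\bar c,b+a,b-a$, and the last two are positive. Apply Lemma~\ref{lem:interp}(i) and multiply by $b^2-a^2$. This gives
\[
[d,b,-a],\qquad\text{where } d=(b^2-a^2)/|c| \text{ if } c\neq0, \text{ and } d=0 \text{ if } c=0.
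\]

\emph{Step 2.} Let $\alpha=\max\{b,d\}$ and $\beta=\min\{b,d\}$. We now have $[-a,\alpha,\beta]$, whose eigenvalues are $-a,-a,\alpha+\beta,\alpha-\beta$. The last two are nonnegative, so Lemma~\ref{lem:interp}(ii) gives $[a,\alpha,\beta]$.

\emph{Step 3.} By~\eqref{eq:T}, the chain of $[\alpha,\beta,a]$ and $[\alpha,\beta,-a]$ is
\[
[\alpha^2,\ \beta^2-a^2,\ 0]=\alpha^2\,[1,\theta,0],\qquad\text{where }\theta=\frac{\beta^2-a^2}{\alpha^2}.
\]
We have $\theta>-1$ because $0\leqslant a<b\leqslant\alpha$, and $\theta\leqslant1$ because $0\leqslant\beta\leqslant\alpha$. If $\theta=1$, then $a=0$ and $d=b$, which forces $|c|=b$ and contradicts~\eqref{eq:good}. Hence $|\theta|<1$. The eigenvalues of $[1,\theta,0]$ are $1,1,\theta,\theta$, so Lemma~\ref{lem:interp}(iii) gives $[1,0,0]=(\neq_4)$.
\end{proof}

Lemmas~\ref{lem:mate} and~\ref{lem:four} together prove the following.

\begin{theorem}\label{thm:neq4}
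Let $\F$ be a set of {\rm EO} signatures satisfying \ars. If $\F\not\subseteq\Prod$, then $\EO(\F\cup\{\neq_4\})\leqslant_T\EO(\F)$.
\end{theorem}

\section{Reduction from \#CSP to \#EO Problems}\label{sec:csp}

For a set $\G$ of EO signatures, let $\G^*$ be the set of all functions $x\mapsto f(x)g(\bar x)$, where $f,g\in\G$ have the same arity.

\begin{lemma}\label{lem:ring}
If $\G$ is a set of {\rm EO} signatures containing $\neq_4$, then $\CSP(\G^*)\leqslant_T\EO(\G)$.
\end{lemma}

\begin{proof}
Consider an instance of $\CSP(\G^*)$. A variable that never occurs contributes a factor $2$, and we remove it. For a variable with $k\geqslant1$ occurrences, take one copy of $\neq_4$ per occurrence, and arrange these copies in a ring by joining $x_4$ of each copy to $x_1$ of the next. (For $k=1$ this is a loop.) The ring has exactly two assignments of nonzero weight, one for each $z\in\{0,1\}$. In them every copy reads $(\bar z,\bar z,z,z)$, and the weight is $1$.

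For each constraint $f(x)g(\bar x)$, take one vertex labeled $f$ and one labeled $g$. The $i$-th argument of the constraint is an occurrence of some variable, so it has its own copy of $\neq_4$. Join $x_2$ of that copy to the $i$-th variable of $f$, and $x_3$ to the $i$-th variable of $g$. Then $f$ reads $z$ and $g$ reads $\bar z$ in that position. The resulting instance of $\EO(\G)$ therefore has the same value as the \#CSP instance.
\end{proof}

The next statement is from~\cite[Section 5]{CFS}, where it is proved by M\"obius inversion.

\begin{lemma}[Opposite pairs]\label{lem:pairs}
Let $S\subseteq\mathscr{H}_{2n}$ be an affine subspace of $\mathbb{Z}_2^{2n}$. Then the coordinates can be split into $n$ pairs $\{i,j\}$, each satisfying $x_i\neq x_j$ for all $x\in S$.
\end{lemma}

\begin{proof}
We may assume that $n\geqslant1$ and $S\neq\emptyset$. By Lemma~\ref{lem:count} with $\mu=\chi_S$, there is a $j$ such that $x_1\oplus x_j=1$ on more than half of $S$. An affine function on $S$ is either constant or takes each value on exactly half of $S$. So $x_1\oplus x_j=1$ on all of $S$. Deleting these two coordinates leaves an affine subspace contained in $\mathscr{H}_{2n-2}$, and we continue by induction.
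\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An instance of $\EO(\F)$ is an instance of $\CSP(\F\cup\{\neq_2\})$, with one variable for each edge end and one constraint $\neq_2$ for each edge. Since $(\neq_2)\in\Aff\cap\Prod$, the tractable cases follow from Theorem~\ref{thm:csp}.

Now suppose $\F\not\subseteq\Aff$ and $\F\not\subseteq\Prod$. At most two signatures witness this, so we may assume that $\F$ is finite. By Theorem~\ref{thm:neq4}, it suffices to show that $\EO(\G)$ is \#P-hard for $\G=\F\cup\{\neq_4\}$.

\emph{Case 1. Some $f\in\F$ has a support that is not affine.} By \ars, $\G^*$ contains $f(x)f(\bar x)=|f(x)|^2$. This function has the same support as $f$, so it is in neither $\Aff$ nor $\Prod$. By Theorem~\ref{thm:csp} and Lemma~\ref{lem:ring}, $\EO(\G)$ is \#P-hard.

\emph{Case 2. Every $f\in\F$ has affine support.} For each $f\in\F$, apply Lemma~\ref{lem:pairs} to $\mathscr{S}(f)$, and let $g_f$ be the product of $\neq_2$ over the resulting pairs. Joining $x_1$ and $x_4$ of $\neq_4$ gives $\neq_2$, so each $g_f$ is the signature of a gadget over $\G$. We adjoin all of them to $\G$. Now $g_f(\bar x)=1$ for every $x\in\mathscr{S}(f)$, and hence $f(x)g_f(\bar x)=f(x)$ for all $x$. Thus $\F\subseteq\G^*$, and Lemma~\ref{lem:ring} gives $\CSP(\F)\leqslant_T\EO(\G)$. By Theorem~\ref{thm:csp}, $\EO(\G)$ is \#P-hard.
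\end{proof}

\section{Conclusion and Outlook}

The half-weight condition forces some two variables to disagree more often than they agree. For the weights $|f|^2$ this yields $\neq_4$, and for uniform weights on an affine space it yields an opposite pair. These two consequences reduce the dichotomy for \#EO problems with \ars\ directly to the dichotomy for \#CSP.

The proof uses \ars\ of the given signatures in only two places: to recognize the mating gadget as a Gram matrix, and to write $|f(x)|^2$ as $f(x)f(\bar x)$. Without \ars\ this positivity is lost, and further tractable cases appear~\cite{MWX,GSS}. It would be interesting to know whether a similar averaging argument can shorten the proofs in that setting.

\appendix
\section{Two Signatures Followed through the Proof}

These examples are illustrations and are not used above.

The ice rule $f=[1,1,1]$ counts the Eulerian orientations of a 4-regular graph. Mating gives $[a,b,c]=[1,2,2]$. The three steps of Lemma~\ref{lem:four} give $[\frac32,2,-1]$, then $[1,2,\frac32]$, then $[1,\frac5{16},0]$ and $\neq_4$. The support of $f$ has six elements and so is not affine. Case 1 gives \#P-hardness.

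The appendix of~\cite{CFS} exhibits a signature $f_8$ of arity $8$ to which the induction of that paper does not apply. It is the indicator of the $14$ words of weight four in the extended Hamming code of length $8$. Any two coordinates read $00$ on three of these words and $01$ on four, and no two of the words are at distance two. Mating therefore gives $[3,4,0]$, which satisfies~\eqref{eq:good}. Since $14$ is not a power of two, Case 1 again gives \#P-hardness.

\end{document}
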